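\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{empheq}
\usepackage{mathpazo}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=10mm,nosep}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\definecolor{boxblue}{rgb}{0.9,0.9,0.98}
\newcommand*\bluebox[1]{\colorbox{boxblue}{\hspace{1em}#1\hspace{1em}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lin}{\mathcal{A}}
\newcommand{\KT}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\vr}{v_R}
\newcommand{\vd}{v_D}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cran}{\overline{ran}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gr}
\DeclareMathOperator{\fix}{Fix}
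\DeclareMathOperator{\prox}{Prox}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The displacement operator of PDHG for all step sizes\\ and the sharp threshold for detecting inconsistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Primal-dual hybrid gradient (PDHG) solves consistent convex problems whenever its step sizes satisfy $\sigma\tau\norm{\lin}^2<4/3$. For inconsistent problems, Jiang, Moursi and Vavasis found the closure of the range of its displacement mapping, and with it the limit of the differences of successive iterates. They assume $\sigma\tau\norm{\lin}^2<1$, which makes the iteration nonexpansive. We show that their range formula holds for all step sizes, and that the differences converge strongly to an explicit vector, for every problem in Hilbert space, whenever $\sigma\tau\norm{\lin}^2<4/3$. This threshold is sharp, and above $1$ the iteration need not be nonexpansive in any norm. For an extrapolation parameter $\theta\ge 1/2$ the sharp threshold is $4/(1+2\theta)$. We also obtain rates of convergence with optimal exponents, and we apply the results to conic and quadratic programming.
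\end{abstract}

\section{Introduction}

The primal-dual hybrid gradient method (PDHG) of Chambolle and Pock \cite{CP} accesses a convex program only through proximal mappings and products with a linear operator, which suits it to very large instances. A solver built on it must also recognize the instances that have no solution, preferably without changing its parameters. Throughout,
\begin{empheq}[box=\bluebox]{equation}
\text{$X$, $Y$ are real Hilbert spaces, $Z=X\times Y$, and $\lin\colon X\to Y$ is bounded and linear,}
\end{empheq}
and
\begin{empheq}[box=\bluebox]{equation}
\text{$f\colon X\to\left]-\infty,+\infty\right]$, $g\colon Y\to\left]-\infty,+\infty\right]$ are proper, convex and lower semicontinuous.}
\end{empheq}
The primal problem is to minimize $f(x)+g(\lin x)$, and the dual problem is to minimize $f^*(-\lin^*y)+g^*(y)$. They are feasible exactly when $0\in D$ and $0\in R$, respectively, where
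\begin{equation}\label{e:RD}
D:=\dom g-\lin(\dom f),\qquad R:=\dom f^*+\lin^*(\dom g^*).
\end{equation}
Given step sizes $\sigma,\tau>0$, an extrapolation parameter $\theta\in\RR$ and $z_0\in Z$, PDHG generates the points $z_k=(x_k,y_k)$ by
\begin{subequations}\label{e:pdhg}
\begin{align}
x_{k+1}&=\prox_{\sigma f}(x_k-\sigma\lin^*y_k),\\
y_{k+1}&=\prox_{\tau g^*}\big(y_k+\tau\lin(x_{k+1}+\theta(x_{k+1}-x_k))\big).
\end{align}
\end{subequations}
The standard choice is $\theta=1$. We abbreviate \eqref{e:pdhg} as $z_{k+1}=Tz_k$, and we set
\begin{empheq}[box=\bluebox]{equation}
\chi:=\sigma\tau\norm{\lin}^2,\qquad
M:=\begin{pmatrix}\frac1\sigma\Id&-\lin^*\\-\theta\lin&\frac1\tau\Id\end{pmatrix}.
\end{empheq}

Suppose that $\theta=1$ and $\chi<1$. Then $M$ induces a norm in which $T$ is firmly nonexpansive. The theorems of Pazy \cite{Pazy} and of Baillon, Bruck and Reich \cite{BBR} give $z_k/k\to-v$ and $z_k-z_{k+1}\to v$, where the \emph{infimal displacement vector} $v$ is the point of $\cran(\Id-T)$ of least $M$-norm. Applegate et al.\ \cite{Applegate} showed that $v$ certifies the infeasibility of linear programs. Jiang, Moursi and Vavasis \cite[Theorem~3.5]{JMV} proved for general $f$ and $g$ that
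\begin{equation}\label{e:JMV}
\cran(\Id-T)=M^{-1}\big(\overline R\times\overline D\big),
\end{equation}
and they used this to diagnose inconsistent quadratic programs (QP) and to separate ellipsoids. B\`ui \cite{Bui} has since generalized the underlying result on monotone operators, and Hough and Vavasis \cite{HV} compute $v$ for ellipsoid separation by an accelerated method.

When a primal-dual solution exists, the condition $\chi<1$ is known to be too restrictive. For $\theta=1$ the iterates converge whenever $\chi<4/3$ \cite{LiYan,Ma}. Banert, Upadhyaya and Giselsson \cite{BUG} proved weak convergence for $\theta>1/2$ and $\chi<4/(1+2\theta)$, and showed that this bound is tight. These proofs measure the distance to a solution, so they say nothing when there is none. The classical theorems do not apply either. For $\chi>1$ the operator $M$ is indefinite. A modified metric has been used for semidefinite programs \cite[Section~4.2]{XJiang}, but in general $T$ is nonexpansive in no norm at all (see Example~\ref{ex:nonorm} below).

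We close this gap between the consistent and the inconsistent theory. Our contributions are the following.
\begin{enumerate}
\item Formula \eqref{e:JMV} holds for all $\sigma,\tau>0$ and all $\theta$, with $M^{-1}$ read as a preimage (see Theorem~\ref{t:range} below).
\item Our main result (see Theorem~\ref{t:main} below) is that, if $\theta\ge1/2$ and $\chi<4/(1+2\theta)$, then
\[
z_k-z_{k+1}\to v=\big(\sigma P_{\overline R}(0),\ \tau P_{\overline D}(0)\big)\quad\text{strongly,}
\]
where $P$ denotes the metric projection. No feasibility or attainment is assumed. For $\theta=1$ the theorem covers arbitrary maximally monotone operators. The weaker conclusion $z_k/k\to-v$ persists at $\chi=4/(1+2\theta)$. Neither step-size condition can be relaxed (see Proposition~\ref{p:sharp} below).
\item For $\theta=1$ and $\chi<4/3$, the error $\norm{z_k-z_{k+1}-v}$ is $o(k^{-1/2})$ if $v\in\ran(\Id-T)$. It is $O(k^{-1/4})$ if only the distances from $0$ to $R$ and $D$ are attained (see Theorem~\ref{t:rate} below). Both exponents are optimal. We have not found the second rate in the literature even for $\chi<1$.
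\item The limit $v$ certifies strong primal and dual infeasibility of every convex problem. For QP the sequence $(z_k+kv)$ converges whenever $\theta=1$ and $\chi<4/3$ (see Theorem~\ref{t:QP} below).
\end{enumerate}

\medskip
The proof of the main result starts from the Lyapunov function of \cite{BUG}. Instead of comparing the orbit with a solution, we compare it with each of its own shifts. A single shift leaves error terms of the wrong sign, but these are absorbed in a geometrically weighted sum over all shifts. Combining monotonicity inequalities at many time lags is the idea behind the multipliers of Zames and Falb \cite{ZF}. Long lags were used by Reich and Shafrir \cite{RS} to identify the asymptotic step length of a firmly nonexpansive mapping.

\medskip
\noindent{\bf Organization.}
Section~\ref{s:range} contains the range formula and the static properties of $v$. Section~\ref{s:dyn} proves the main result and its sharpness, and Section~\ref{s:rates} treats rates. Conic programming and QP are the subject of Section~\ref{s:app}. Routine proofs are collected in two appendices.

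\section{The range of the displacement mapping and the infimal displacement vector}\label{s:range}

We work in the more general setting where
\begin{empheq}[box=\bluebox]{equation}
\text{$B_1\colon X\rightrightarrows X$ and $B_2\colon Y\rightrightarrows Y$ are maximally monotone,}
\end{empheq}
and the two proximal mappings in \eqref{e:pdhg} are replaced by the resolvents $J_{\sigma B_1}$ and $J_{\tau B_2^{-1}}$, with $J_B=(\Id+B)^{-1}$. We call $(B_1,B_2)=(\partial f,\partial g)$ the \emph{optimization case}. The associated Kuhn--Tucker operator is
\begin{empheq}[box=\bluebox]{equation}
\KT\colon Z\rightrightarrows Z\colon(x,y)\mapsto(B_1x+\lin^*y)\times(B_2^{-1}y-\lin x).
\end{empheq}
A monotone operator $B$ is \emph{$3^*$ monotone} if $\inf_{(x,u)\in\gra B}\scal{x-x'}{u-u'}>-\infty$ for all $x'\in\dom B$ and $u'\in\ran B$. Subdifferentials have this property \cite[Example~25.13]{BC}.

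\begin{fact}\label{f:KT}
The following hold.
\begin{enumerate}
\item $\KT$ is maximally monotone, and $\cran\KT$ is convex.
\item If $B_1$ and $B_2$ are $3^*$ monotone, then $\cran\KT=\overline{\ran B_1+\lin^*(\ran B_2)}\times\overline{\dom B_2-\lin(\dom B_1)}$.
\item In the optimization case, $\cran\KT=\overline R\times\overline D$.
\end{enumerate}
\end{fact}
\begin{proof}
(i): See \cite[Proposition~2.7]{BAC} and \cite[Corollary~21.14]{BC}. (ii)\&(iii): See \cite[Theorems~2.3 and~3.4]{JMV}, in which the step sizes play no role.
\end{proof}

\subsection{The range of $\Id-T$}

Once $\chi\ge1$, the operator $M$ may be singular, and then preimages under $M$ need not commute with closures. For the range of $\KT$ they do.

\begin{theorem}\label{t:range}
Let $\sigma,\tau>0$ and $\theta\in\RR$ be arbitrary. Then the following hold.
\begin{enumerate}
\item $M(z-Tz)\in\KT(Tz)$ for every $z\in Z$, and $\fix T=\KT^{-1}(0)$.
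\item $\ran(\Id-T)=M^{-1}(\ran\KT)$.
\item $\cran(\Id-T)=M^{-1}(\cran\KT)$.
\item In the optimization case, $\cran(\Id-T)=M^{-1}(\overline R\times\overline D)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The operator $M+\KT$ is block triangular. Indeed, $(p,q)\in(M+\KT)(x,y)$ if and only if
\[
x=J_{\sigma B_1}(\sigma p)\quad\text{and}\quad y=J_{\tau B_2^{-1}}\big(\tau q+\tau(1+\theta)\lin x\big).
\]
Hence $\Phi:=(M+\KT)^{-1}$ is everywhere defined, single-valued and Lipschitz, with constant $\ell$ say. Comparison with \eqref{e:pdhg} shows that $T=\Phi M$. This gives (i), and hence the inclusions ``$\subseteq$'' in (ii) and (iii).

Conversely, let $w\in Z$ and $(z,c)\in\gra\KT$. Then $z=\Phi(Mz+c)$, so
\[
\norm{(\Id-T)(z+w)-w}=\norm{\Phi(Mz+c)-\Phi(Mz+Mw)}\le\ell\norm{c-Mw}.
\]
Take $c=Mw$ to obtain (ii), and let $c\to Mw$ to obtain (iii). Item (iv) follows from Fact~\ref{f:KT}(iii).
\end{proof}

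\subsection{The infimal displacement vector}

Since $M$ need not define a norm, we define $v$ without it:
\begin{empheq}[box=\bluebox]{equation}\label{e:v}
v=(\vr,\vd):=(\sigma\bar r,\tau\bar d),\quad\text{where}\quad
(\bar r,\bar d):=\argmin_{(r,d)\in\cran\KT}\ \sigma\norm{r}^2+\tau\norm{d}^2.
\end{empheq}
In the optimization case, Fact~\ref{f:KT}(iii) gives
\begin{equation}\label{e:vopt}
\vr=\sigma P_{\overline R}(0),\qquad \vd=\tau P_{\overline D}(0).
\end{equation}
A decomposition of this kind is known for the Douglas--Rachford operator \cite{Banjac}, and a special case of \eqref{e:vopt} is \cite[Lemma~6.8]{JMV}. For $\theta=1$ and $\chi<1$, Theorem~\ref{t:main} shows that \eqref{e:v} agrees with the vector of \cite{Applegate,JMV}, since both are the limit of $z_k-z_{k+1}$.

\begin{remark}[normalization]\label{r:norm}
\upshape
Let $\Lambda(x,y):=(\sqrt\sigma x,\sqrt\tau y)$. The points $\Lambda^{-1}z_k$ are the PDHG iterates with unit step sizes for the data
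\[
\sqrt\sigma B_1(\sqrt\sigma\,\cdot),\qquad \tfrac1{\sqrt\tau}B_2\big(\tfrac1{\sqrt\tau}\,\cdot\big),\qquad\sqrt{\sigma\tau}\lin .
\]
This substitution replaces $\KT$ by $\Lambda\KT\Lambda$, $v$ by $\Lambda^{-1}v$, and $(f,g)$ by $(f(\sqrt\sigma\,\cdot),g(\cdot/\sqrt\tau))$. \emph{All remaining proofs, and the auxiliary results used in them, are therefore written for $\sigma=\tau=1$.} Then $\chi=\norm{\lin}^2$ and $v=P_{\cran\KT}(0)$.
\end{remark}

\begin{proposition}\label{p:v}
Let $\sigma=\tau=1$. Then the following hold.
\begin{enumerate}
\item The function $\scal{\vr}{u}-\scal{\lin^*\vd}{x}$ is bounded below on $\gra B_1$. Let $\gamma(x,u)$ be this function minus its infimum there. If $u\in B_1x$, $w\in B_2^{-1}y$ and $c=(u+\lin^*y,w-\lin x)$, then
\[
0\le\gamma(x,u)\le\scal{v}{c-v}.
\]
\item $\scal{\lin\vr}{\vd}=0$.
\item If $B_1=\partial f$, then $\eta(x):=\sup\scal{\lin^*\vd}{\dom B_1}-\scal{\lin^*\vd}{x}$ satisfies $0\le\eta(x)\le\gamma(x,u)$ for all $(x,u)\in\gra B_1$.
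\item If $\theta=1$, then $v\in\ran(\Id-T)\Leftrightarrow v\in\ran\KT$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{a:1}.
\end{proof}

\section{Dynamic behaviour}\label{s:dyn}

In this section we assume that
\begin{empheq}[box=\bluebox]{equation}\label{e:H}
\text{either $\theta=1$,\quad or $\theta\ge\tfrac12$ and $B_1=\partial f$,}
\end{empheq}
and we set
\begin{empheq}[box=\bluebox]{equation}
\chi_\theta:=\frac{4}{1+2\theta},\qquad\kappa:=2\theta-1\ge0.
\end{empheq}

\subsection{The step-size threshold}

\begin{theorem}\label{t:main}
Let $z_0\in Z$ and $z_k=T^kz_0$. Then the following hold, all limits being strong.
\begin{enumerate}
\item If $\chi\le\chi_\theta$, then $z_k/k\to-v$.
\item If $\chi<\chi_\theta$, then $z_k-z_{k+1}\to v$. In particular, $v\in\cran(\Id-T)$.
\item If $\chi=\chi_\theta$ and $\theta>1/2$, then $z_k-z_{k+2}\to2v$.
\item If $\chi<\chi_\theta$, then $(z_k)$ is bounded when $\fix T\ne\varnothing$, and $\norm{z_k}\to\infty$ otherwise.
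\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{s:lyap}--\ref{s:diff}. We first show that the step-size conditions are exact. The bilinear problem below is the one used in \cite{LiYan,BUG} for the consistent case.

\begin{proposition}\label{p:sharp}
Let $f=0$ and $g=\iota_{\{0\}}$, so that $v=0$. Then the following hold.
\begin{enumerate}
\item If $\chi>\chi_\theta$, then $\norm{x_k}$ grows exponentially for some $z_0$.
\item If $\chi=\chi_\theta$ and $\lin$ attains its norm, then $x_k=(-1)^kx_0\ne0$ for some $z_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{a:2}.
\end{proof}

Thus, in finite dimensions and for each fixed $\lin$, the conditions in Theorem~\ref{t:main}(i) and (ii) are necessary and sufficient for the respective conclusion to hold for all $f$, $g$ and $z_0$. The next example shows that the theorem cannot be reduced to \cite{Pazy,BBR} by a change of norm.

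\begin{example}\label{ex:nonorm}
Let $X=Y=\RR$, $\sigma=\tau=\theta=1$, $\lin=a>1$ and $f=g^*=\iota_{\RR_+}$. Then $T$ is nonexpansive for no norm on $\RR^2$.
\end{example}
\begin{proof}
Near $(0,1)$, and near $(x,1)$ with $a<x<2a-1/a$, the mapping $T$ coincides with
\[
J_1=\begin{pmatrix}0&0\\-a&1\end{pmatrix}\quad\text{and}\quad J_2=\begin{pmatrix}1&-a\\0&0\end{pmatrix},
\]
respectively. If $T$ were nonexpansive, both matrices would have operator norm at most $1$. But $J_1J_2$ has the eigenvalue $a^2>1$.
\end{proof}

\subsection{A Lyapunov identity}\label{s:lyap}

From now on $\chi\le\chi_\theta$ and $\sigma=\tau=1$. We write $\Delta p_k=p_k-p_{k-1}$ and $\norm{x}_N^2=\scal{x}{Nx}$. The operators
\[
N_\pm:=(2\theta\pm1)\Big(\Id-\frac{2\theta\pm1}{4}\lin^*\lin\Big)
\]
are positive semidefinite. Moreover, $N_+$ is strongly monotone if $\chi<\chi_\theta$, and $N_-$ is strongly monotone if $\theta>1/2$.

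By a \emph{pair} we mean two arbitrary sequences $(p_k)_{k\ge-1}$ in $X$ and $(y_k)_{k\ge0}$ in $Y$. With a pair we associate, for $k\ge0$,
\[
u_k:=-\Delta p_k-\lin^*y_k,\qquad \xi_k:=(p_k,\ y_k+\theta\lin\Delta p_k),\qquad
V_k:=\norm{\xi_k}^2+\tfrac14\norm{\Delta p_k}_{N_++N_-}^2,
\]
and, for $k\ge1$,
\begin{gather*}
w_k:=-\Delta y_k+\lin(p_{k-1}+\theta\Delta p_{k-1}),\qquad c_k:=(u_k+\lin^*y_k,\ w_k-\lin p_k),\\
G_k:=\norm{\Delta y_k-\theta\lin\Delta p_{k-1}+\tfrac12\lin\Delta p_k}^2
+\tfrac14\norm{\Delta p_k-\Delta p_{k-1}}_{N_+}^2+\tfrac14\norm{\Delta p_k+\Delta p_{k-1}}_{N_-}^2.
\end{gather*}
The form $V_k$ is the quadratic part of the Lyapunov function of \cite{BUG}. We need the corresponding estimate as an identity valid for every pair.

\begin{lemma}\label{l:id}
For every pair and every $k\ge1$,
\begin{align}
\xi_{k-1}-\xi_k&=c_k+\big(0,(1-\theta)\lin\Delta p_k\big),\label{e:step}\\
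V_{k-1}-V_k-G_k&=2\scal{y_k}{w_k}+2\scal{p_k}{u_k}+\kappa\scal{\Delta p_k}{u_k}-\scal{\Delta p_k}{u_{k-1}}.\label{e:id}
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{a:2}.
\end{proof}

Henceforth undecorated symbols refer to the pair formed by $p_k:=x_{k+1}$ and the PDHG iterates $y_k$. For this pair, \eqref{e:pdhg} says that
\begin{equation}\label{e:incl}
u_k\in B_1p_k\quad(k\ge0),\qquad w_k\in B_2^{-1}y_k\quad(k\ge1).
\end{equation}
Hence $c_k\in\KT(p_k,y_k)$, and Proposition~\ref{p:v}(i) gives
\begin{equation}\label{e:delta}
\delta_k:=\scal{v}{c_k-v}\ge\gamma(p_k,u_k)\ge0\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{l:lower}
If $n>k\ge1$, then $\scal{v}{\xi_k-\xi_n}\ge(n-k)\norm{v}^2-\theta\delta_k$.
\end{lemma}
\begin{proof}
By \eqref{e:step},
\[
\scal{v}{\xi_k-\xi_n}-(n-k)\norm v^2=\sum_{j=k+1}^n\delta_j+(1-\theta)\scal{\lin^*\vd}{p_n-p_k}.
\]
This settles the case $\theta=1$. Otherwise $B_1=\partial f$, and $\eta_j:=\eta(p_j)\in[0,\delta_j]$ by Proposition~\ref{p:v}(iii). The right-hand side is then at least
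\[
\eta_n+(1-\theta)(\eta_k-\eta_n)=\theta\eta_n+(1-\theta)\eta_k\ge-\theta\delta_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Let $c'=(r',d')\in\KT z'$, where $z'=(x',y')$. Write $r'=u'+\lin^*y'$ and $d'=w'-\lin x'$ with $u'\in B_1x'$ and $w'\in B_2^{-1}y'$. We apply \eqref{e:id} to the pair $(p_k-x',y_k-y')$, whose associated quantities we mark with a tilde. We have
\[
\tilde u_k=(u_k-u')+r',\qquad\tilde w_k=(w_k-w')+d',\qquad\tilde\xi_k=\xi_k-z'.
\]
Since $\scal{y_k-y'}{w_k-w'}\ge0$ and $\tilde G_k\ge0$, we obtain
\begin{equation}\label{e:ref}
\tilde V_{k-1}-\tilde V_k\ge\Omega_k+2\scal{\tilde\xi_k}{c'}+\scal{\Delta p_k}{(\kappa-1)r'-2\theta\lin^*d'},
\end{equation}
where
\[
\Omega_k:=2\scal{p_k-x'}{u_k-u'}+\kappa\scal{\Delta p_k}{u_k-u'}-\scal{\Delta p_k}{u_{k-1}-u'}.
\]
If $\theta=1$, then $\kappa=1$ and $\Omega_k\ge0$ by monotonicity. Otherwise, let $\varphi_k:=f(p_k)-f(x')-\scal{u'}{p_k-x'}\ge0$. Three subgradient inequalities give
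\[
\Omega_k\ge2\varphi_k+\kappa(\varphi_k-\varphi_{k-1})+(\varphi_{k-1}-\varphi_k)\ge\kappa(\varphi_k-\varphi_{k-1}).
\]
In both cases the sums $\sum_{k=1}^n\Omega_k$ are bounded below. Put $t_k:=\norm{\tilde\xi_k}$. Summing \eqref{e:ref}, in which the last term telescopes, we find a constant $C$ such that
\begin{equation}\label{e:growth}
t_n^2\le C+Ct_n+2\norm{c'}\sum_{k=1}^nt_k\qquad(n\ge1).
\end{equation}
Thus $\bar t_n:=\max_{1\le k\le n}t_k$ satisfies $\bar t_n^2\le C+(C+2n\norm{c'})\bar t_n$. So $\ell:=\limsup t_n/n=\limsup\norm{\xi_n}/n$ is finite. Dividing \eqref{e:growth} by $n^2$ yields $\ell^2\le\norm{c'}\ell$. As $c'\in\ran\KT$ was arbitrary, $\ell\le\norm v$.

On the other hand, Lemma~\ref{l:lower} with $k=1$ gives $\liminf\scal{v}{-\xi_n/n}\ge\norm v^2$. Expanding $\norm{\xi_n/n+v}^2$, we conclude that $\xi_n/n\to-v$. Hence $p_n/n\to-\vr$, then $\Delta p_n/n\to0$, and finally $y_n/n\to-\vd$.
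\end{proof}

\subsection{Comparing the orbit with its shifts}\label{s:shift}

For $m\ge1$, let $V_k^m$ and $G_k^m$ be the quantities associated with the pair $(p_{k+m}-p_k,\ y_{k+m}-y_k)$. For $i,j\ge0$ we set $\mu(i,j):=\scal{p_i-p_j}{u_i-u_j}$ and
\[
\beta(i,j):=\begin{cases}\frac12\mu(i,j),&\text{if }\theta=1;\\[2pt]
f(p_i)-f(p_j)-\scal{u_j}{p_i-p_j},&\text{otherwise.}\end{cases}
\]
By \eqref{e:incl}, we have $\beta\ge0$, $\beta(i,i)=0$ and $\beta(i,j)+\beta(j,i)=\mu(i,j)$. For $0<\lambda<1$ and $k\ge0$ we define
\begin{empheq}[box=\bluebox]{equation}
W_k(\lambda):=\sum_{m\ge1}\lambda^m\big(V_k^m+\beta(k+m,k)+\kappa\beta(k,k+m)\big),
\end{empheq}
and for $k\ge1$ we put $\GG_k(\lambda):=\sum_{m\ge1}\lambda^mG_k^m$. The iterates grow at most linearly by Theorem~\ref{t:main}(i), so these series, and those in the next proof, converge.

The following proposition takes the place of the monotonicity of $\norm{z_k-z_{k+1}}_M$ in the nonexpansive theory.

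\begin{proposition}\label{p:W}
Set $\lambda_0:=(\kappa+1)/(\kappa+2)$. Then the following hold.
\begin{enumerate}
\item $W_k(\lambda)+\GG_k(\lambda)\le W_{k-1}(\lambda)$ for all $k\ge1$ and $\lambda\in[\lambda_0,1[$.
\item $W_0(\lambda)\big/\sum_{m\ge1}\lambda^mm^2\to\norm v^2$ as $\lambda\uparrow1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): Let $i=k+m$. Apply \eqref{e:id} to the pair defining $V^m$, and discard the term $2\scal{y_i-y_k}{w_i-w_k}\ge0$. This gives
\begin{equation}\label{e:lag}
V_{k-1}^m-V_k^m-G_k^m\ge(2+\kappa)\mu(i,k)+\mu(i-1,k-1)-\Theta,
\end{equation}
where
\[
\Theta:=\kappa\scal{p_{i-1}-p_{k-1}}{u_i-u_k}+\scal{p_i-p_k}{u_{i-1}-u_{k-1}}.
\]
We claim that
\begin{equation}\label{e:four}
\Theta\le\kappa\big(\beta(i-1,k)+\beta(k-1,i)\big)+\beta(i,k-1)+\beta(k,i-1).
\end{equation}
If $\theta=1$, then expanding the inner products shows that
\[
\Theta=\mu(i-1,k)+\mu(k-1,i)-\mu(i-1,i)-\mu(k-1,k),
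\]
and \eqref{e:four} follows. Otherwise, apply to each of the two terms of $\Theta$ the identity
\[
\scal{p_{a'}-p_{b'}}{u_a-u_b}=\beta(a',b)+\beta(b',a)-\beta(a',a)-\beta(b',b),
\]
which holds for all indices $a,b,a',b'\ge0$, and drop the subtracted terms.

Now put $\Pi_k^+:=\sum_{m\ge1}\lambda^m\beta(k+m,k)$ and $\Pi_k^-:=\sum_{m\ge1}\lambda^m\beta(k,k+m)$. Shifting the index of summation, we have
\begin{align*}
\sum_{m\ge1}\lambda^m\beta(k+m-1,k)&=\lambda\Pi_k^+,&
\sum_{m\ge1}\lambda^m\beta(k-1,k+m)&\le\lambda^{-1}\Pi_{k-1}^-,\\
\sum_{m\ge1}\lambda^m\beta(k,k+m-1)&=\lambda\Pi_k^-,&
\sum_{m\ge1}\lambda^m\beta(k+m,k-1)&\le\lambda^{-1}\Pi_{k-1}^+.
\end{align*}
Multiplying \eqref{e:lag} by $\lambda^m$, using \eqref{e:four} and summing, we obtain
\begin{align*}
\sum_{m\ge1}\lambda^m(V_{k-1}^m-V_k^m)-\GG_k(\lambda)
&\ge(2+\kappa-\kappa\lambda)\Pi_k^++\big(1-\tfrac1\lambda\big)\Pi_{k-1}^+\\
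&\qquad+(2+\kappa-\lambda)\Pi_k^-+\big(1-\tfrac\kappa\lambda\big)\Pi_{k-1}^-\\
&\ge(\Pi_k^+-\Pi_{k-1}^+)+\kappa(\Pi_k^--\Pi_{k-1}^-).
\end{align*}
The last step uses $\lambda\ge\lambda_0\ge\max\{1/2,\ \kappa/(\kappa+1)\}$. This is (i).

(ii): By Theorem~\ref{t:main}(i), $V_0^m/m^2\to\norm v^2$, $p_m/m\to-\vr$ and $u_m/m\to\lin^*\vd$. Hence $\mu(m,0)/m^2\to-\scal{\vr}{\lin^*\vd}=0$ by Proposition~\ref{p:v}(ii). Since $0\le\beta\le\mu$, the coefficient of $\lambda^m$ in $W_0(\lambda)$ is $m^2\norm v^2+o(m^2)$. The claim follows because $\sum\lambda^mm^2\to\infty$.
\end{proof}

\subsection{Convergence of the differences}\label{s:diff}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)--(iv)]
Suppose that $\chi<\chi_\theta$ or $\theta>1/2$. Proposition~\ref{p:W}(i) with $\lambda=\lambda_0$ shows that $(V_k^1)$ is bounded and that $G_k^1\to0$. In particular,
\[
C:=\sup_k\norm{\xi_{k+1}-\xi_k}<\infty.
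\]
So $\norm{\Delta p_k}\le C$ for $k\ge1$, and $(c_k)$ and $(\delta_k)$ are bounded by \eqref{e:step}. Set $s_k:=\frac12(\xi_k-\xi_{k+2})$. We prove three claims.

\textsc{Claim 1:} $s_k-s_{k+1}\to0$. If $\chi<\chi_\theta$, then also $z_{k+2}-2z_{k+1}+z_k\to0$.

Let $a_k:=\Delta p_{k+1}-\Delta p_k$ and $e_k:=\Delta y_{k+1}-\Delta y_k$. The relation $G_k^1\to0$ means that
\begin{equation}\label{e:three}
e_k-\theta\lin a_{k-1}+\tfrac12\lin a_k\to0,\qquad\norm{a_k-a_{k-1}}_{N_+}\to0,\qquad\norm{a_k+a_{k-1}}_{N_-}\to0.
\end{equation}
If $\chi<\chi_\theta$, then $a_k-a_{k-1}\to0$. For each fixed $m$, it follows that $ma_k-(a_{k+1}+\dots+a_{k+m})\to0$. The sum in parentheses telescopes and has norm at most $2C$, so $\limsup\norm{a_k}\le2C/m$. Thus $a_k\to0$, and $e_k\to0$ by \eqref{e:three}.

If $\theta>1/2$, then \eqref{e:three} gives $a_k+a_{k-1}\to0$, and then $e_k+e_{k-1}\to0$. So these two limits hold in either case. It remains to note that
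\[
2(s_k-s_{k+1})=\Delta^2\xi_{k+3}+\Delta^2\xi_{k+2},\qquad\Delta^2\xi_{k+1}=\big(a_k,\ e_k+\theta\lin(a_k-a_{k-1})\big).
\]

\textsc{Claim 2:} $\liminf\scal{v}{s_k}\ge\norm v^2$.

Split $\xi_k-\xi_{k+m}$ into double steps and at most one single step. By Claim~1,
\begin{equation}\label{e:straight}
\limsup_{k\to\infty}\norm{\xi_k-\xi_{k+m}-ms_k}\le2C\qquad\text{for every }m\ge1.
\end{equation}
Lemma~\ref{l:lower} now gives $m\liminf\scal{v}{s_k}\ge m\norm v^2-\theta\sup_k\delta_k-2C\norm v$. Divide by $m$ and let $m\to\infty$.

\textsc{Claim 3:} $\ell:=\limsup\norm{s_k}\le\norm v$.

For $\lambda\in[\lambda_0,1[$ and every $k$, Proposition~\ref{p:W}(i) gives
\[
\sum_{m\ge1}\lambda^m\norm{\xi_k-\xi_{k+m}}^2\le W_k(\lambda)\le W_0(\lambda).
\]
Let $k\to\infty$ along a subsequence on which $\norm{s_k}\to\ell$. By \eqref{e:straight} and Fatou's lemma,
\[
\sum_{m\ge1}\lambda^m\max\{m\ell-2C,0\}^2\le W_0(\lambda).
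\]
Divide by $\sum\lambda^mm^2$ and let $\lambda\uparrow1$. Since $C$ does not depend on $\lambda$, Proposition~\ref{p:W}(ii) yields $\ell^2\le\norm v^2$.

Claims 2 and 3 imply that $s_k\to v$. Hence $p_k-p_{k+2}\to2\vr$, then $\Delta p_k-\Delta p_{k+2}\to0$, and finally $y_k-y_{k+2}\to2\vd$. That is, $z_k-z_{k+2}\to2v$, which proves (iii). Together with the second part of Claim~1, it also proves (ii).

(iv): If $\fix T\ne\varnothing$, we may take $c'=0$ in \eqref{e:growth}. Then $(\xi_k)$ is bounded, and so is $(z_k)$. Now suppose that $(z_k)$ has a bounded subsequence. Then $v=0$ by (i). By (ii) and Theorem~\ref{t:range}(i), $\KT z_{k+1}\ni M(z_k-z_{k+1})\to0$. The graph of a maximally monotone operator is sequentially weak-strong closed \cite[Proposition~20.38]{BC}. Hence a weak cluster point of the subsequence lies in $\KT^{-1}(0)=\fix T$.
\end{proof}

\section{Rates of convergence}\label{s:rates}

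In this section we assume that
\begin{empheq}[box=\bluebox]{equation}
\theta=1\quad\text{and}\quad\chi<4/3.
\end{empheq}
The speed of convergence depends on how far the closures in the range formula can be dispensed with.

\begin{theorem}\label{t:rate}
Let $z_0\in Z$ and $z_k=T^kz_0$. Then the following hold.
\begin{enumerate}
\item If $v\in\ran(\Id-T)$, then $(z_k+kv)$ is bounded and $\norm{z_k-z_{k+1}-v}=o(k^{-1/2})$.
\item In the optimization case, if $P_{\overline R}(0)\in R$ and $P_{\overline D}(0)\in D$, then $\norm{z_k+kv}=O(k^{1/2})$ and $\norm{z_k-z_{k+1}-v}=O(k^{-1/4})$.
\end{enumerate}
\end{theorem}

For $\chi<1$, item (i) is a standard consequence of firm nonexpansiveness; see \cite{Applegate,ParkRyu} for related rates. Item (ii) applies, for instance, whenever the primal and dual problems are both feasible, regardless of duality gaps or attainment.

\begin{proof}
In both cases there are $z'=(x',y')\in Z$ and $\Gamma\ge0$ such that
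\begin{equation}\label{e:Gamma}
\scal{z-z'}{c-v}\ge-\Gamma\qquad\text{for all }(z,c)\in\gra\KT.
\end{equation}
In case (i), Proposition~\ref{p:v}(iv) provides $z'$ with $v\in\KT z'$, and we take $\Gamma=0$. In case (ii), write $v=(u'+\lin^*y',w'-\lin x')$ with $x'\in\dom f$, $u'\in\dom f^*$, $w'\in\dom g$ and $y'\in\dom g^*$. For $z=(x,y)$ and $c=(u+\lin^*y,w-\lin x)$, the left-hand side of \eqref{e:Gamma} equals $\scal{x-x'}{u-u'}+\scal{y-y'}{w-w'}$. By the Fenchel--Young inequality we may take
\[
\Gamma=f(x')+f^*(u')-\scal{x'}{u'}+g(w')+g^*(y')-\scal{w'}{y'}.
\]
Below, $C$ denotes positive constants that do not depend on $k$, $m$, $n$ or $\lambda$.

\textsc{Step 1: the centred pair.}
Let $\zeta_k=(\tilde p_k,\tilde y_k):=(p_k,y_k)-z'+kv$, with $\tilde p_k$ defined for $k\ge-1$, and mark the quantities associated with this pair by a tilde. Put $\gamma_k:=\gamma(p_k,u_k)\ge0$. Then $\tilde c_k=c_k-v$, and $\tilde u_k-u_k+k\lin^*\vd$ does not depend on $k$. By Proposition~\ref{p:v}(ii),
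\begin{equation}\label{e:mutilde}
\scal{\tilde p_i-\tilde p_j}{\tilde u_i-\tilde u_j}=\mu(i,j)+(i-j)(\gamma_i-\gamma_j).
\end{equation}
Since $\theta=1$, the right-hand side of \eqref{e:id} for the centred pair is $2\scal{\zeta_k}{c_k-v}+\scal{\Delta\tilde p_k}{\Delta\tilde u_k}$. By \eqref{e:Gamma} and \eqref{e:mutilde}, this is at least $2k\delta_k-2\Gamma+\gamma_k-\gamma_{k-1}$. Thus
\begin{equation}\label{e:fejer}
\tilde V_k+\gamma_k+\tilde G_k+2k\delta_k\le\tilde V_{k-1}+\gamma_{k-1}+2\Gamma.
\end{equation}
Both $N_+$ and $N_-$ are strongly monotone. Hence
\begin{equation}\label{e:coerc}
\norm{\Delta\zeta_k}^2\le C\tilde G_k,\qquad\norm{\Delta\zeta_{k+m}-\Delta\zeta_k}^2\le CG_k^m,
\end{equation}
and summing \eqref{e:fejer} gives
\begin{equation}\label{e:summed}
\norm{\zeta_n}^2+\norm{\Delta\tilde p_n}^2+\sum_{k=1}^n\big(\norm{\Delta\zeta_k}^2+k\delta_k\big)\le C(1+n\Gamma).
\end{equation}
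This proves both assertions about $z_k+kv$. It remains to estimate $\Delta\zeta_k=(x_{k+1}-x_k,\ y_k-y_{k-1})+v$.

\textsc{Step 2: the centred functional.}
Let $F_k(\lambda):=W_k(\lambda)-\norm v^2\sum_{m\ge1}\lambda^mm^2$. Since $\xi_k-\xi_{k+m}=\tilde\xi_k-\tilde\xi_{k+m}+mv$, we have $F_k(\lambda)=\sum_{m\ge1}\lambda^mF_k^m$ with
\[
F_k^m:=\norm{\tilde\xi_k-\tilde\xi_{k+m}}^2+2m\sum_{j=k+1}^{k+m}\delta_j+\tfrac14\norm{\Delta\tilde p_{k+m}-\Delta\tilde p_k}_{N_++N_-}^2+\mu(k+m,k).
\]
All four terms are nonnegative. Put $E_k^m:=\norm{\zeta_{k+m}-\zeta_k}^2+\norm{\Delta\tilde p_{k+m}-\Delta\tilde p_k}^2$. By \eqref{e:mutilde} and \eqref{e:delta}, $\mu(k+m,k)\le CE_k^m+m\delta_k$ for $k\ge1$. Therefore
\begin{equation}\label{e:FE}
C^{-1}E_k^m\le F_k^m\le CE_k^m+2m\sum_{j=k}^{k+m}\delta_j\qquad(k\ge1).
\end{equation}
Set $\varepsilon_k:=\norm{\Delta\zeta_k}^2+\delta_k$. Cauchy--Schwarz gives $F_k^m\le Cm\sum_{j=k}^{k+m}\varepsilon_j$. With $\lambda_0=2/3$, we obtain
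\begin{equation}\label{e:short}
\norm{\Delta\zeta_{n+1}}^2\le CF_n(\lambda_0),\qquad
\sum_{k=1}^nF_k(\lambda_0)\le C\sum_{m\ge1}\lambda_0^mm^2\sum_{j=1}^{n+m}\varepsilon_j.
\end{equation}
Moreover, $F_k(\lambda_0)$ is nonincreasing in $k$ by Proposition~\ref{p:W}(i).

\textsc{Step 3: proof of} (i).
Here $\Gamma=0$, so $(\varepsilon_k)$ is summable by \eqref{e:summed}. By \eqref{e:short}, the nonincreasing sequence $(F_k(\lambda_0))$ is summable as well. It is therefore $o(1/k)$, and (i) follows.

\textsc{Step 4: proof of} (ii).
It suffices to show that
\begin{equation}\label{e:sqrt}
\sum_{k=1}^n\varepsilon_k\le C\sqrt n,
\end{equation}
for then \eqref{e:short} gives $nF_n(\lambda_0)\le C\sqrt n$. By \eqref{e:summed} and summation by parts, $\sum_{k\le n}\delta_k=O(\log n)$.

Let $n\ge9$, $L:=\lceil\sqrt n\rceil$ and $\lambda:=1-1/L\ge\lambda_0$. By \eqref{e:summed},
\[
E_L^m\le C(L+m)\qquad\text{and}\qquad\sum_{j=L}^{L+m}\delta_j\le C\,\frac{L+m}{L}.
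\]
So \eqref{e:FE} yields $F_L(\lambda)\le C\sum_{m\ge1}\lambda^m(L+m)^2/L\le CL^2$. By Proposition~\ref{p:W}(i),
\begin{equation}\label{e:long}
F_k(\lambda)\le CL^2\quad(k\ge L),\qquad\sum_{k>L}\GG_k(\lambda)\le CL^2.
\end{equation}
For $L<m\le2L$, write
\[
m\Delta\zeta_k=(\zeta_{k+m}-\zeta_k)-\sum_{i=1}^m(\Delta\zeta_{k+i}-\Delta\zeta_k).
\]
By \eqref{e:coerc}, $\norm{\Delta\zeta_k}^2\le2L^{-2}E_k^m+CL^{-1}\sum_{i=1}^{2L}G_k^i$. Average this over the $L$ values of $m$. Since $\lambda^{2L}\ge1/16$, \eqref{e:FE} gives
\[
\norm{\Delta\zeta_k}^2\le C\big(L^{-3}F_k(\lambda)+L^{-1}\GG_k(\lambda)\big).
\]
By \eqref{e:long}, the sum of $\norm{\Delta\zeta_k}^2$ over $L<k\le n$ is at most $C(n/L+L)$. By \eqref{e:summed}, the sum over $k\le L$ is at most $CL$. This proves \eqref{e:sqrt}.
\end{proof}

The next example shows that the exponents $1/2$ and $1/4$ for the differences cannot be increased, and that no power rate holds in general.

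\begin{example}\label{ex:rates}
Let $X=Y=\ell^2$, $\sigma=\tau=\theta=1$ and $\alpha\in\{0,\frac12,1\}$. For $j\ge1$ put $\omega_j=2^{-j}$, $\rho_j=2^{\alpha j}/j$ and $b_j=\omega_j\rho_j$. Let $\lin=\operatorname{diag}(\omega_j)$, $f=0$, $g(w)=\sum_j2\rho_j|w_j-b_j|$ and $z_0=0$. Then $v=0$ and
\[
\norm{z_k-z_{k+1}}\ge\frac{k^{-(1-\alpha)/2}}{\sqrt8\,\log_4k}\qquad\text{for }k=4^j,\ j\ge1.
\]
The hypothesis of Theorem~\ref{t:rate}(i) holds if $\alpha=0$, and that of Theorem~\ref{t:rate}(ii) holds if $\alpha=1/2$.
\end{example}
\begin{proof}
We have $b\in\ell^2$, and $g^*$ is $\scal{b}{\cdot}$ plus the indicator function of $\{y\mid |y_j|\le2\rho_j\text{ for all }j\}$. Clearly $0\in R$. Also $0\in\overline D$, because $b\in\dom g$ and $\lin$ has dense range. So $v=0$. If $\alpha=0$, then $((\rho_j)_j,0)\in\fix T$. If $\alpha=1/2$, then $g(0)=2\sum_j j^{-2}<\infty$, so $0\in D$.

The iteration acts separately on each coordinate $j$. Let $s$ be the $j$th coordinate of $x$ minus $\rho_j$, and let $t$ be the $j$th coordinate of $y$. As long as the constraint on $y$ is inactive, the update is linear:
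\[
s^+=s-\omega_jt,\qquad t^+=t+\omega_j(2s^+-s).
\]
This map multiplies the form $Q(s,t)=s^2+t^2-2\omega_jst$ by $1-\omega_j^2$. We have $\frac34t^2\le Q(s,t)\le2(s^2+t^2)$, and the initial point is $(-\rho_j,0)$. So the constraint is never active. The differences of the iterates obey the same linear map, and the first one is $(0,\omega_j\rho_j)$. For $k=4^j=\omega_j^{-2}$ it follows that
\[
\norm{z_k-z_{k+1}}^2\ge\tfrac12(1-\omega_j^2)^k\omega_j^2\rho_j^2\ge\frac{\rho_j^2}{8k}=\frac{k^{\alpha-1}}{8j^2}.\qedhere
\]
\end{proof}

\section{Application to conic and quadratic programming}\label{s:app}

\subsection{Detecting inconsistency}

The primal problem is \emph{strongly infeasible} if $0\notin\overline D$, and the dual problem is strongly infeasible if $0\notin\overline R$.

\begin{corollary}\label{c:cert}
In the optimization case, let $\theta\ge1/2$ and $\chi<4/(1+2\theta)$. Then $x_k-x_{k+1}\to\vr$, $y_k-y_{k+1}\to\vd$, and the following hold.
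\begin{enumerate}
\item $\vd\ne0$ if and only if the primal problem is strongly infeasible. A certificate is given by
\[
\inf\scal{\vd}{\dom g}-\sup\scal{\lin^*\vd}{\dom f}=\norm{\vd}^2/\tau.
\]
\item $\vr\ne0$ if and only if the dual problem is strongly infeasible. A certificate is given by
\[
\inf\scal{\vr}{\dom f^*}+\inf\scal{\lin\vr}{\dom g^*}=\norm{\vr}^2/\sigma.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{t:main}(ii) with \eqref{e:vopt}. The projection theorem gives $\inf\scal{\bar d}{D}=\norm{\bar d}^2$ and $\inf\scal{\bar r}{R}=\norm{\bar r}^2$, which are the two identities.
\end{proof}

For example, let $K_1\subseteq X$ and $K_2\subseteq Y$ be nonempty closed convex cones, with polar cones $K_1^\ominus$ and $K_2^\ominus$. Consider the problem of minimizing $\scal qx$ subject to $x\in K_1$ and $\lin x-b\in K_2$. The two identities become the Farkas conditions
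\begin{align*}
-\vd&\in K_2^\ominus,&\lin^*\vd&\in K_1^\ominus,&\scal b\vd&=\norm{\vd}^2/\tau,\\
-\vr&\in K_1,&-\lin\vr&\in K_2,&\scal q\vr&=\norm{\vr}^2/\sigma.
\end{align*}
This includes the ellipsoid separation problem of \cite[Section~6.2]{JMV}, where the separating hyperplane is read off from $\vd$.

\subsection{Convergence for QP}

Let $H$ be a symmetric positive semidefinite $n\times n$ matrix, let $q\in\RR^n$ and let $b\in\RR^m$. We take
\begin{empheq}[box=\bluebox]{equation}
X=\RR^n,\quad Y=\RR^m,\quad f(x)=\tfrac12\scal{x}{Hx}+\scal qx,\quad g=\iota_{\RR^m_-}(\cdot-b).
\end{empheq}
For $\chi<1$, the convergence in the next theorem is \cite[Theorem~5.10]{JMV}, which builds on \cite{Applegate}. We follow their idea of identifying the coordinates that eventually become free or zero.

\begin{theorem}\label{t:QP}
Let $\theta=1$ and $\chi<4/3$. Then $(z_k+kv)$ converges for every $z_0$.
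\end{theorem}
\begin{proof}
The graph of $\KT$ is a finite union of polyhedra, so $\ran\KT$ is closed and contains $v$. By Proposition~\ref{p:v}(iv) and Theorem~\ref{t:rate}(i), the sequence $\hat z_k=(\hat x_k,\hat y_k):=z_k+kv$ is bounded and $\hat z_k-\hat z_{k+1}\to0$. The extrema in Corollary~\ref{c:cert} are finite, which forces
\[
H\vr=0,\qquad\lin\vr\ge0,\qquad\vd\le0,\qquad\lin^*\vd=0.
\]
In particular, $(\lin\vr)_i(\vd)_i=0$ for every $i$. In terms of the bounded sequence $s_k:=\hat y_k+\lin(2\hat x_{k+1}-\hat x_k)-b+\vd$, the iteration reads
\begin{align*}
\hat x_{k+1}&=(\Id+H)^{-1}(\hat x_k-\lin^*\hat y_k-q+\vr),\\
\hat y_{k+1}&=(k+1)\vd+P_{\RR^m_+}\big(s_k-(k+1)\vd-(k+2)\lin\vr\big).
\end{align*}
Let $K=K_1\times\dots\times K_m$, where $K_i=\RR$ if $(\vd)_i<0$, $K_i=\{0\}$ if $(\lin\vr)_i>0$, and $K_i=\RR_+$ otherwise. Then $\hat y_{k+1}=P_K(s_k)$ for all large $k$. So a tail of $(\hat z_k)$ is an orbit of the PDHG operator $\hat T$ for the functions $\hat f=f-\scal{\vr}{\cdot}$ and $\hat g^*=\iota_K+\scal{b-\vd}{\cdot}$.

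Let $z'$ be a cluster point of $(\hat z_k)$. Since $\hat z_k-\hat z_{k+1}\to0$, it is a fixed point of $\hat T$. For the new problem we may thus use \eqref{e:fejer} with this $z'$ and with $v=0$, $\gamma_k=0$ and $\Gamma=0$. It shows that $(\tilde V_k)$ is nonincreasing. As $\tilde V_k\to0$ along a subsequence, $\tilde V_k\to0$, and hence $\hat z_k\to z'$.
\end{proof}

\section{Conclusion}

The range formula for PDHG needs no step-size condition. For $\theta\ge1/2$ the method detects strong infeasibility up to the threshold $4/(1+2\theta)$, and no further. In particular, standard PDHG diagnoses inconsistent problems on the whole range $\sigma\tau\norm{\lin}^2<4/3$ on which it solves consistent ones.

Our dynamic results do not cover $0<\theta<1/2$, where a sufficient condition for convergence in the consistent case is given in \cite{Upadhyaya}. The rates of Section~\ref{s:rates} are proved only for $\theta=1$. Example~\ref{ex:rates} is infinite-dimensional, so better exponents in a fixed finite dimension are not excluded.

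\small
\normalsize

\appendix

\section{Proofs for Section~\ref{s:range}}\label{a:1}

\begin{lemma}\label{l:barrier}
Let $B$ be maximally monotone on a real Hilbert space, and let $a,b$ be vectors such that
\[
\nu:=\inf_{(x,u)\in\gra B}\big(\scal ax+\scal bu\big)>-\infty.
\]
Then the following hold.
\begin{enumerate}
\item $\scal ab\le0$.
\item If $\scal ab=0$ and $B$ is $3^*$ monotone, then $\nu=\inf\scal{a}{\dom B}+\inf\scal{b}{\ran B}$.
\item If $\scal ab=0$ and the infimum is attained at $(x',u')$, then $(x'-tb,u'-ta)\in\gra B$ for all $t\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix any vectors $x',u'$, and let $m:=\inf_{(x,u)\in\gra B}\scal{x-x'}{u-u'}$. For $t\ge0$ and $(x,u)\in\gra B$,
\begin{equation}\label{e:barrier}
\scal{x-x'+tb}{u-u'+ta}\ge m+t\big(\nu-\scal a{x'}-\scal b{u'}\big)+t^2\scal ab.
\end{equation}
By maximality, the infimum of the left-hand side over $\gra B$ is at most $0$. So the right-hand side is at most $0$ for all $t\ge0$.

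(i): Take $(x',u')\in\gra B$, so that $m=0$, and let $t\to\infty$.

(ii): Take $x'\in\dom B$ and $u'\in\ran B$, so that $m>-\infty$. Letting $t\to\infty$ gives $\nu\le\scal a{x'}+\scal b{u'}$. The reverse inequality in (ii) is trivial.

(iii): The right-hand side of \eqref{e:barrier} vanishes, and the claim follows from maximality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:v}]
(i): For $c=(u+\lin^*y,w-\lin x)$ we have
\begin{equation}\label{e:split}
\scal vc=\big[\scal{-\lin^*\vd}{x}+\scal{\vr}{u}\big]+\big[\scal{\lin\vr}{y}+\scal{\vd}{w}\big].
\end{equation}
The points $(x,u)\in\gra B_1$ and $(y,w)\in\gra B_2^{-1}$ vary independently, and $\inf\scal{v}{\ran\KT}=\norm v^2$ by the projection theorem. So both brackets are bounded below, and their infima add up to $\norm v^2$. This gives (i).

(ii): Lemma~\ref{l:barrier}(i), applied to the two brackets, gives $-\scal{\lin^*\vd}{\vr}\le0$ and $\scal{\lin\vr}{\vd}\le0$.

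(iii): By (ii) and Lemma~\ref{l:barrier}(ii), $\gamma(x,u)=\eta(x)+\big(\scal{\vr}{u}-\inf\scal{\vr}{\ran B_1}\big)$, and both summands are nonnegative.

(iv): Suppose that $c=(u+\lin^*y,w-\lin x)\in\ran\KT$ satisfies $\scal vc=\norm v^2$. Then both brackets in \eqref{e:split} attain their infima. By Lemma~\ref{l:barrier}(iii), for all $t,t'\ge0$,
\[
(x-t\vr,\ u+t\lin^*\vd)\in\gra B_1,\qquad(y-t'\vd,\ w-t'\lin\vr)\in\gra B_2^{-1}.
\]
Hence $c+(t-t')(\lin^*\vd,\lin\vr)\in\ran\KT$. By (ii), both $v$ and $Mv=v-(\lin^*\vd,\lin\vr)$ have inner product $\norm v^2$ with $v$. So one of them lies in $\ran\KT$ if and only if the other does. Now use Theorem~\ref{t:range}(ii).
\end{proof}

\section{Proofs for Section~\ref{s:dyn}}\label{a:2}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Let $H:=\lin^*\lin$. Eliminating $y_k$ from \eqref{e:pdhg} gives
\[
x_{k+2}-2x_{k+1}+x_k+H\big((1+\theta)x_{k+1}-\theta x_k\big)=0\qquad(k\ge0).
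\]
The polynomial $(\rho-1)^2+h((1+\theta)\rho-\theta)$ in $\rho$ takes the value $4-(1+2\theta)h$ at $\rho=-1$. For $h\ge\chi_\theta$ it therefore has a root $\rho(h)\le-1$ that depends continuously on $h$. We have $\rho(\chi_\theta)=-1$, and $\rho(h)<-1$ for $h>\chi_\theta$.

Choose $h_0\in\left]\chi_\theta,\chi\right[$ in case (i), and $h_0=\chi$ in case (ii). The spectral subspace of $H$ for $[h_0,\chi]$ is nonzero. Take $x_0\ne0$ in it and put $y_0:=\lin H^{-1}(\Id-\rho(H))x_0$, the functions of $H$ being taken on this subspace. Then $x_1=\rho(H)x_0$, and so $x_k=\rho(H)^kx_0$ for all $k$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:id}]
Write $a=\Delta p_{k-1}$, $b=\Delta p_k$, $e=\Delta y_k$, $\bar p=p_{k-1}+\theta b$ and $\hat y_k=y_k+\theta\lin\Delta p_k$. The definitions give
\[
u_k=-b-\lin^*y_k,\qquad w_k=\hat y_{k-1}-\hat y_k+\lin\bar p.
\]
Since $\bar p=p_k-(1-\theta)b$, this proves \eqref{e:step}. The right-hand side of \eqref{e:id} equals
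\[
2\scal{y_k}{w_k}+2\scal{\bar p}{u_k}+\scal{b}{u_k-u_{k-1}}
=2\scal{y_k}{\hat y_{k-1}-\hat y_k}-2\scal{\bar p}{b}+\scal{b}{u_k-u_{k-1}}.
\]
The three terms on the right are
\begin{align*}
2\scal{y_k}{\hat y_{k-1}-\hat y_k}&=\norm{\hat y_{k-1}}^2-\norm{\hat y_k}^2-\norm{e-\theta\lin a}^2+\theta^2\norm{\lin b}^2,\\
-2\scal{\bar p}{b}&=\norm{p_{k-1}}^2-\norm{p_k}^2-(2\theta-1)\norm b^2,\\
\scal{b}{u_k-u_{k-1}}&=-\norm b^2+\scal ab-\scal{\lin b}{e}.
\end{align*}
Adding them and completing the square in $e$, we obtain
\[
\norm{\xi_{k-1}}^2-\norm{\xi_k}^2-\norm{e-\theta\lin a+\tfrac12\lin b}^2-\Sigma,
\]
where
\[
\Sigma:=2\theta\norm b^2-(\theta^2+\tfrac14)\norm{\lin b}^2-\scal ab+\theta\scal{\lin a}{\lin b}.
\]
Finally, $\frac12(N_++N_-)=2\theta\Id-(\theta^2+\frac14)\lin^*\lin$ and $\frac12(N_+-N_-)=\Id-\theta\lin^*\lin$. Hence
\begin{align*}
\Sigma&=\tfrac12\scal{b-a}{N_+b}+\tfrac12\scal{b+a}{N_-b}\\
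&=\tfrac14\big(\norm b_{N_++N_-}^2-\norm a_{N_++N_-}^2\big)+\tfrac14\norm{b-a}_{N_+}^2+\tfrac14\norm{b+a}_{N_-}^2,
\end{align*}
and \eqref{e:id} follows.
\end{proof}

\end{document}
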